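# A short proof of Yau's conjecture for smooth Reinhardt domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan proved that a smooth, possibly unbounded Reinhardt domain with complete Bergman–Einstein metric is biholomorphic to the ball. We give a short proof that treats bounded and unbounded domains together. It does not use the Hsiao–Huang–Li rigidity theorem for real-analytic domains, and it needs no smoothness along the coordinate hyperplanes.

## 1. Introduction

Let $K(z)$ be the Bergman kernel of a domain $\Omega\subset\mathbb C^n$ on the diagonal. The Bergman metric $g=(\partial_j\partial_{\bar k}\log K)$ is *well defined* if $K>0$ and $g>0$ on $\Omega$. It is *Einstein* if its Ricci tensor is a constant multiple of $g$.

**Theorem.** *Let $\Omega\subset\mathbb C^n$, $n\ge1$, be a possibly unbounded Reinhardt domain whose boundary is $C^\infty$ near each of its points in $(\mathbb C^*)^n$. If the Bergman metric of $\Omega$ is well defined, complete and Einstein, then*
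$$\Omega=\Big\{z:\ \sum a_j|z_j|^2<1\Big\}$$
*for some $a_j>0$. In particular, $\Omega$ is biholomorphic to the unit ball $\mathbb B$.*

### Previous results

Conjectures of Cheng and Yau predict that the ball is the only smoothly bounded pseudoconvex domain with Einstein Bergman metric. For strongly pseudoconvex domains this is due to Fu–Wong [FW] and Nemirovski–Shafikov [NS] when $n=2$, and to Huang–Xiao [HX] in general. Savale–Xiao [SX] treated finite type domains in $\mathbb C^2$. Hsiao–Huang–Li [HHL] treated bounded domains with real-analytic boundary.

Yuan [Y] proved the Theorem when the whole boundary is smooth, and his is the only proof I know of. It starts from the local result (A) below. Isaev's extension theorem [I] and the Dadok–Yang classification [DY] then give three types of logarithmic image. Each type is analysed twice, once for bounded and once for unbounded domains. One of these six cases is settled by proving that the boundary is real-analytic and invoking the main theorem of [HHL].

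### What is new

* **One argument excludes every logarithmic image that does not contain an open cone** (Section 5). A covering of $\Omega$ then has extra automorphisms, in general not affine. They force the Bergman kernel to tend to zero along a one-parameter subgroup of the torus, where it is almost periodic. If the image does contain an open cone, completeness gives $0\in\Omega$ at once.
* This dichotomy replaces the six cases of [Y]. It removes the main theorem of [HHL], the boundary analysis along the coordinate hyperplanes, and the rigidity arguments for the set of square-integrable monomials.
* The possible logarithmic images are found by linear algebra (Section 4), so neither [DY] nor [I] is used. Lu's uniformization theorem is not used either.

From [Y] I keep the starting point (A) and three ideas: comparing moments at the origin, following rational rays (which goes back to Zwonek [Z]), and applying Kähler–Einstein uniqueness on a partial covering. Everything needed about them is proved below. The link between spherical tubes and commutative algebras is due to Fels and Kaup [FK].

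### Results used

Apart from textbook facts, we quote one local theorem and two classical ones.

**(A)** ([HHL, Theorem 2.9 and Lemma 3.2], numbered as in [Y, §2]; the method goes back to [FW, HX].) *Let $D\subset\mathbb C^n$, $n\ge2$, be a possibly unbounded pseudoconvex domain with Einstein Bergman metric. Let $q$ be a smooth strongly pseudoconvex boundary point. Then a neighbourhood of $q$ in $\partial D$ is CR diffeomorphic to an open piece of the sphere, and on $D$*
$$\det g=\frac{(n+1)^n\pi^n}{n!}\,K. \tag{1}$$

**(B)** (Poincaré, Tanaka [T].) *For $n\ge2$, every infinitesimal CR automorphism of a connected open piece of the sphere $S^{2n-1}\subset\mathbb P^n$ is induced by a unique element of $\mathfrak{su}(n,1)$.*

**(C)** (Yau's Schwarz lemma; see [CY, MY].) *A complex manifold carries at most one complete Kähler metric with $\operatorname{Ric}=-g$. Hence every automorphism preserves such a metric.*

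## 2. Consequences of completeness

Throughout, $\Omega$ is as in the Theorem. Write $e^w=(e^{w_1},\dots,e^{w_n})$ and put
$$\Omega^*=\Omega\cap(\mathbb C^*)^n,\qquad L=\{x\in\mathbb R^n:e^x\in\Omega\},\qquad T=L+i\mathbb R^n .$$
The set $L$ is a domain with smooth boundary, and $w\mapsto e^w$ is a covering $T\to\Omega^*$.

Square-integrable holomorphic functions extend across hyperplanes, so $\Omega$ and $\Omega^*$ have the same Bergman space. The square-integrable Laurent monomials $z^{\alpha-(1,\dots,1)}$ form an orthogonal basis of it. Thus, for $z=e^w$ and $x=\operatorname{Re}w\in L$,
$$F(x):=|z_1\cdots z_n|^2K(z)=\sum_{\alpha\in P}c_\alpha e^{2\alpha\cdot x}, \tag{2}$$
where $c_\alpha>0$ and
$$P=\Big\{\alpha\in\mathbb Z^n:\int_Le^{2\alpha\cdot x}dx<\infty\Big\}\ne\emptyset .$$

By convexity of the exponential, the series (2) converges absolutely and locally uniformly on $\operatorname{conv}L+i\mathbb R^n$. We also write $F$ for its holomorphic sum there. The metric lifted to $T$ has potential $\log F(\operatorname{Re}w)$. Hence the squared speed of a curve $s\mapsto e^{x-sv}$, with $v\in\mathbb R^n$, is
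$$\frac14\,\frac{d^2}{ds^2}\log F(x-sv). \tag{3}$$

**Lemma 1.**

(a) *$L$ is convex.*

(b) *Suppose $L$ contains a ray $\{x-sv:s\ge0\}$ with $v\neq0$. Then $F(x-sv)\to0$ as $s\to\infty$. If moreover $v\in\mathbb Z^n$, then $e^{x-sv}$ converges to a point of $\Omega$.*

(c) *$\Omega$ is the interior of its closure.*

(d) *If $L$ contains a translate of a nonempty open cone, then $0\in\Omega$.*

*Proof.* (a) Otherwise some segment in $\operatorname{conv}L$ starts in $L$ and reaches $\partial L$. Since $\log F$ is smooth on $\operatorname{conv}L$, it does so in finite length by (3). This contradicts completeness.

(b) Being open and convex, $L$ contains a half-cylinder around the ray. The definition of $P$ then forces $\alpha\cdot v>0$ for all $\alpha\in P$. So $F(x-sv)\to0$ by dominated convergence.

If $v\in\mathbb Z^n$, then $F(x-sv)=r^k\phi(r)$, where $r=e^{-2s}$ and $\phi$ is a convergent power series with $\phi(0)>0$. Thus (3) is $O(e^{-2s})$. The curve has finite length, so it converges in $\Omega$.

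(c) If $e^x\in\operatorname{int}\overline\Omega$, then $x\in\operatorname{int}\overline L=L$ by (a). It remains to consider a point $a\in\operatorname{int}\overline\Omega$ with some zero coordinates, and we may assume all $a_j\ge0$. Replacing the zero coordinates by $e^{-s}$, with $s$ large, gives a ray in $L$ with integer direction. By (b), $a\in\Omega$.

(d) The cone contains a ray with $v\in\mathbb Z^n$ and all $v_j\neq0$. The limit given by (b) can only be $0$. ∎

**Proof of the Theorem for $n=1$.** If the interval $L$ is unbounded, then $0\in\Omega$ by (d). Since $\Omega\ne\mathbb C$, it is a disc.

If $L$ is bounded, choose an affine coordinate $\tau$ in which $T=\{|\operatorname{Re}\tau|<\pi/2\}$. The lifted metric is complete, conformal and of constant curvature. It is therefore a multiple of the Poincaré metric $|d\tau|/\cos(\operatorname{Re}\tau)$. So $(F'/F)'=c/\cos^2\tau$ with $c>0$, first for real $\tau$ and then on all of $T$. The left side has a nonzero imaginary period and the right side does not, a contradiction. ∎

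From now on $n\ge2$.

## 3. Domains containing the origin

Call a point of $\partial L$ *curved* if its principal curvatures are all nonzero. Such points exist. Indeed, fix $\alpha\in P$ and a nonempty cap $C=\{x\in L:\alpha\cdot x>c\}$. The cap is open and convex and has finite volume, so it is bounded. For small $\varepsilon>0$, the maximum of $\alpha\cdot x+\varepsilon|x|^2$ on $\overline C$ is attained at a point with $\alpha\cdot x>c$, which must lie on $\partial L$. Near that point, $L$ lies in a round ball whose boundary passes through it. So the point is curved.

By Lemma 1(a), $\Omega^*$ is pseudoconvex. It is strongly pseudoconvex at $e^x$ whenever $x$ is curved. So (A) applies to $\Omega^*$ and gives two facts:

* the tube $\partial T$ is spherical near every curved point of $\partial L$;
* (1) holds on $\Omega$ (by continuity), and in particular $\operatorname{Ric}=-g$.

**Lemma 2.** *If $0\in\Omega$, then $\Omega=\mathbb B$ after rescaling the coordinates.*

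*Proof.* The monomials in the basis now have nonnegative exponents. Since $K(0)>0$ and $g(0)>0$, they include $1,z_1,\dots,z_n$. Let $V=\operatorname{vol}\Omega$, and rescale the coordinates so that $\int_\Omega|z_j|^2=V/(n+1)$ for all $j$. Then
$$K(z)=V^{-1}\big(1+(n+1)|z|^2+O(|z|^4)\big).$$
So (1) at the origin says that $V=\pi^n/n!=\operatorname{vol}\mathbb B$. Hence
$$\int_\Omega(1-|z|^2)=\frac V{n+1}=\int_{\mathbb B}(1-|z|^2).$$
The integrand is positive in $\mathbb B$ and negative outside $\overline{\mathbb B}$. Therefore the open sets $\Omega$ and $\mathbb B$ differ by a null set, and so have the same closure. By Lemma 1(c) they are equal. ∎

## 4. The shape of $L$

**Lemma 3.** *In suitable real affine coordinates $y_1,\dots,y_n$, the set $L$ is one of the following models:*
$$\begin{aligned}
&\text{(I)}&& y_1+\sum_{1<j\le k}e^{y_j}+\sum_{j>k}y_j^2<0, &&\text{for some }1\le k\le n;\\
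&\text{(II)}&& \sum_{j<n}e^{y_j}<\cos y_n, && |y_n|<\pi/2;\\
&\text{(III)}&& \sum_{j\le n}e^{y_j}<1 .
\end{aligned}$$

*Proof.* Steps 1 and 2 show that near any curved point, $\partial L$ agrees with the boundary of a model. Translate that point to $0$.

*Step 1: a local equation.* Write the sphere as $\{[p]\in\mathbb P^n:\langle p,p\rangle=0\}$, for a Hermitian form of signature $(n,1)$. Let $f$ be a CR diffeomorphism from a connected neighbourhood of $0$ in $\partial T$ onto a piece of the sphere.

By (B), $f$ carries the commuting fields $\partial/\partial\operatorname{Im}w_j$ to commuting elements $iA_j\in\mathfrak{su}(n,1)$. Each $A_j$ is self-adjoint for $\langle\,,\rangle$. Put $A(w)=\sum w_jA_j$.

The CR map $G(w)=e^{-A(w)}f(w)$ has zero derivative in all imaginary directions. For $X$ tangent to $\partial L$, the CR equations then give $dG(X)=-i\,dG(iX)=0$. So $G$ is a constant $[p]$, that is,
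$$f(w)=[e^{A(w)}p].$$
The right side is holomorphic on $\mathbb C^n$. Its differential at $0$ is complex linear and injective on a real hyperplane, hence invertible. Therefore $p,A_1p,\dots,A_np$ is a basis of $\mathbb C^{n+1}$, and near $0$
$$\partial L=\{x:\lambda(e^{2A(x)})=0\},\qquad\text{where }\lambda(B)=\langle Bp,p\rangle. \tag{4}$$

*Step 2: linear algebra.* Let $\mathcal A$ be the real span of $1,A_1,\dots,A_n$. An operator commuting with all the $A_j$ is determined by its value at $p$. So it lies in $\mathcal A\oplus i\mathcal A$, and it lies in $\mathcal A$ if it is self-adjoint. Hence $\mathcal A$ is a commutative real algebra of dimension $n+1$. The real symmetric form $\lambda(BC)=\langle Bp,Cp\rangle$ on $\mathcal A$ has signature $(n,1)$.

Like any finite-dimensional commutative real algebra with unit, $\mathcal A$ is a product of factors $\mathbb K\oplus\mathfrak m$, where $\mathbb K$ is $\mathbb R$ or $\mathbb C$ and $\mathfrak m$ is a nilpotent ideal. The factors are mutually orthogonal, so all but one of them are positive definite.

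An element of square zero is a null vector. If $\mathbb K=\mathbb C$, multiplication by $i$ reverses the sign of the form. So each positive definite factor is $\mathbb R$, and a factor with $\mathbb K=\mathbb C$ has signature $(1,1)$ and equals $\mathbb C$. Thus $\mathcal A=\mathbb R^m\times\mathcal A_0$, where the form is positive on $\mathbb R^m$ and
$$\mathcal A_0=\mathbb R,\qquad \mathcal A_0=\mathbb C,\qquad\text{or}\qquad\mathcal A_0=\mathbb R\oplus\mathfrak m\ \text{ with }\mathfrak m\ne0 .$$

Adding a real multiple of $1$ to $2A(x)$ does not change (4). We may therefore identify $x\in\mathbb R^n$ linearly with a pair $(b,N)$, where $b\in\mathbb R^m$ and $N$ ranges over $\{0\}$, $i\mathbb R$ or $\mathfrak m$ respectively. After a translation of $b$, equation (4) becomes
$$e^{b_1}+\dots+e^{b_m}+\lambda(e^N)=0,$$
where $e^N$ is computed in $\mathcal A_0$.

* If $\mathcal A_0=\mathbb R$, the last term is a negative constant. This gives (III).
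* If $\mathcal A_0=\mathbb C$, then $\lambda(e^{it})=-a\cos(t-t_0)$ with $a>0$. This gives (II).
* In the third case, choose $0\ne N_0\in\mathfrak m$ with $N_0\mathfrak m=0$. Then $N_0$ is null, and its orthogonal complement in $\mathcal A_0$ is the hyperplane $\mathfrak m$. In particular $\lambda(N_0)\neq0$. Since the signature is Lorentzian, $\lambda(N^2)\ge0$ on $\mathfrak m$, with equality exactly on $\mathbb RN_0$.

  Every $N\in\mathfrak m$ satisfies $N^3=0$. For if $N^r\ne0=N^{r+1}$ with $r\ge3$, then $N^{r-1}$ has square zero and so lies in $\mathbb RN_0$, which forces $N^r=0$. Hence
  $$\lambda(e^N)=\lambda(1_{\mathcal A_0}+N)+\tfrac12\lambda(N^2).$$
  Take the first term as $y_1$ and diagonalize the second on $\mathfrak m/\mathbb RN_0$. This gives (I).

*Step 3: from local to global.* Let $L_0$ be the model obtained at one curved point. From its equation, $\partial L_0$ is real-analytic and everywhere curved. It is connected, since solving for $y_1$ exhibits it as a graph over a convex domain.

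Let $U$ be the set of points of $\partial L_0$ near which $\partial L$ and $\partial L_0$ coincide. It is nonempty and open in $\partial L_0$. A limit point of $U$ lies on $\partial L$, and it is curved by continuity of the curvature. By Steps 1 and 2, $\partial L$ is real-analytic near it, so the point belongs to $U$ by the identity theorem. Hence $U=\partial L_0$, and $\partial L_0\subset\partial L$.

Lines of direction $(1,-1,0,\dots,0)$ meet each model in bounded sets. So $L_0\subset\operatorname{conv}\partial L_0\subset\overline L$, and therefore $L_0\subset L$. Since $L$ is connected and does not meet $\partial L_0$, we get $L=L_0$. ∎

## 5. Proof of the Theorem for $n\geq 2$

Model (III), and model (I) with $k=n$, contain the orthant $\{y:y_j<-n\text{ for all }j\}$. For these, Lemma 1(d) and Lemma 2 prove the Theorem.

Suppose then that $L$ is model (I) with $k<n$, or model (II). We derive a contradiction. Extend $(y_1,\dots,y_{n-1})$ and $y_n$ to complex affine coordinates $\eta\in\mathbb C^{n-1}$ and $\tau\in\mathbb C$, and regard $F$ as a function of $(\eta,\tau)$. Let $\Sigma=\mathbb C$ in case (I), and $\Sigma=\{|\operatorname{Re}\tau|<\pi/2\}$ in case (II).

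*Step 1: automorphisms of $T$.* For small real $s$, define
$$\Psi(\eta,\tau)=\big(\eta+h(\tau)u,\ \gamma(\tau)\big)$$
with the following data:
$$\begin{aligned}
&\text{(I)}&&u=(1,0,\dots,0),&&\gamma(\tau)=\tau-s,&&h(\tau)=2s\tau-s^2;\\
&\text{(II)}&&u=(1,\dots,1),&&\gamma\in\operatorname{Aut}\Sigma\text{ with }\gamma(s)=0,&&h=\log\gamma' .
\end{aligned}$$
In case (I), $\Psi$ preserves $y_1+y_n^2$. In case (II), invariance of the Poincaré metric gives $\cos\operatorname{Re}\gamma(\tau)=|\gamma'(\tau)|\cos\operatorname{Re}\tau$. So $\Psi$ multiplies both sides of the defining inequality by $|\gamma'(\tau)|$. In both cases $\Psi$ is an automorphism of $T$, with Jacobian $\gamma'(\tau)$.

*Step 2: they are isometries.* Let $Z$ be the set of indices $j$ such that $\Omega$ meets $\{z_j=0\}$. If $j\in Z$, then by openness $\Omega$ contains a point whose only zero coordinate is $z_j$. So $L$ contains a ray parallel to the $x_j$-axis. In both models, $y_n$ is constant along every ray in $L$. Hence $\tau$ depends only on the $w_j$ with $j\notin Z$.

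Let $\widehat\Omega\subset\mathbb C^n$ be the covering of $\Omega$ obtained by substituting $z_j=e^{w_j}$ only for $j\notin Z$. Its coordinates are $z_j$ for $j\in Z$ and $w_j$ for $j\notin Z$. By Lemma 1(c), $\widehat\Omega$ is the interior of the closure of the image of $T$. In particular it is connected and lies in $\{\tau\in\Sigma\}$.

In the coordinates $w$, the map $\Psi$ has the form $w\mapsto w+\beta(\tau)$ with $\beta:\Sigma\to\mathbb C^n$ holomorphic, and its inverse has the same form. So $\Psi$ induces the automorphism
$$z_j\mapsto e^{\beta_j(\tau)}z_j\quad(j\in Z),\qquad w_j\mapsto w_j+\beta_j(\tau)\quad(j\notin Z)$$
of $\{\tau\in\Sigma\}$. This automorphism preserves the image of $T$, and hence preserves $\widehat\Omega$.

The lift of $g$ to $\widehat\Omega$ is complete and satisfies $\operatorname{Ric}=-g$, so it is preserved by (C). Thus $\Psi$ preserves the lift of $g$ to $T$. By (1) and (2), the volume form of that metric is a constant multiple of $F(\operatorname{Re}w)$ times Lebesgue measure.

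Fix $y'\in\mathbb R^{n-1}$ with $(y',0)\in L$. Comparing volume forms at the point $(y',s)$ gives $F(y',s)=|\gamma'(s)|^2F(y'+\operatorname{Re}h(s)\,u,\,0)$. That is, for all small real $s$,
$$F(y',s)=\begin{cases}F(y'+s^2u,\ 0)&\text{in case (I)},\\[2pt] (\cos s)^{-2}\,F\big(y'-(\log\cos s)\,u,\ 0\big)&\text{in case (II)}.\end{cases}\tag{5}$$

*Step 3: make $s$ imaginary.* The ray $\{(y'-ru,0):r\ge0\}$ lies in $L$. For $s=i\theta$ with $\theta\in\mathbb R$, the argument of $F$ on the right of (5) lies on this ray, with $r=\theta^2$ or $r=\log\cosh\theta$. Since $F$ is holomorphic on $T$, both sides of (5) are holomorphic in $s$ near the whole imaginary axis. So (5) holds there too. By Lemma 1(b), and since $\cos i\theta\ge1$,
$$F(y',i\theta)\longrightarrow0\qquad\text{as }\theta\to\infty. \tag{6}$$

On the other hand, (2) gives
$$F(y',i\theta)=\sum_{\alpha\in P}d_\alpha e^{i\nu_\alpha\theta},\qquad d_\alpha>0,\quad\sum d_\alpha<\infty,\quad\nu_\alpha\in\mathbb R .$$
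For any $\alpha\in P$, integrating term by term yields
$$\lim_{R\to\infty}\frac1R\int_0^R F(y',i\theta)\,e^{-i\nu_\alpha\theta}\,d\theta\ \ge\ d_\alpha>0 .$$
This contradicts (6) and completes the proof. ∎

**Remark.** Only the bounded case of (A) is needed. By Lemma 1(b) and its proof, $L$ contains no line. So the linear forms bounded above on $L$ include an open cone, and hence a basis of $\mathbb Z^n$. The corresponding monomial automorphism of $(\mathbb C^*)^n$ maps $\Omega^*$ onto a bounded domain. For bounded domains, the localization of the Bergman kernel behind (A) goes back to Engliš [E].
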